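\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\nul}{\mathit{null}}
\newcommand{\fin}{\mathit{end}}
\newcommand{\ph}{\mathit{ph}}
\newcommand{\rk}{\mathit{rank}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\foe}{\mathit{foe}}
\newcommand{\dem}{\mathit{dem}}
\newcommand{\tgt}{\mathit{tgt}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\out}{\mathit{out}}
\newcommand{\alarm}{\mathit{alarm}}
\newcommand{\paused}{\mathit{pause}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\from}{\mathit{from}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\rel}{\mathsf{rel}}
\newenvironment{rules}[1]
 {\par\medskip\hrule\smallskip\noindent\textbf{#1}\begin{description}\setlength{\itemsep}{1pt}}
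 {\end{description}\hrule\medskip}

\title{A Self-Stabilizing Maximum Matching Algorithm\\ with an Optimal Number of Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manne, Mjelde, Pilard, and Tixeuil gave a self-stabilizing algorithm that finds a maximal matching in $O(m)$ moves under the distributed adversarial daemon, and asked whether a maximum matching can be found in general graphs. Later work reached a $\frac23$-approximation in $O(m)$ moves, and a general transformer gives an exact solution in $O(n^3)$ moves. Here $n$ is the number of processes and $m$ the number of edges. We present a deterministic silent algorithm that finds a maximum matching in $O(n\log n)$ moves under the same daemon. It lets every process learn the whole graph, so the same bound holds for every computable graph problem. It uses unique identifiers and unbounded registers, but no knowledge of the network. We also show that the bound is optimal: a deterministic $(1-\varepsilon)$-approximation requires $\Omega(n\log\min\{n,1/\varepsilon\})$ moves, even on cycles and under the sequential daemon.
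\end{abstract}

\section{Introduction}

A \emph{matching} is a set of edges no two of which share an end point. It is \emph{maximal} if no edge can be added to it, and \emph{maximum} if no matching has more edges. A distributed algorithm is \emph{self-stabilizing}~\cite{Dij74} if it reaches a correct configuration from every initial one. Such an algorithm recovers by itself from any corruption of its variables.

The order in which processes act is decided by a \emph{daemon}. The most demanding one is the \emph{distributed adversarial} (or unfair) daemon. It may schedule any nonempty set of eligible processes, and may ignore a process for as long as another one is eligible. The work done by an algorithm is measured by its total number of \emph{moves}, that is, of state changes.

The first self-stabilizing maximal matching algorithm is due to Hsu and Huang~\cite{HH92}. Manne \emph{et al.}~\cite{MMPT09} solved the problem in $O(m)$ moves under the distributed adversarial daemon. A maximal matching may have only half the optimal size, and they ended by asking for a better ratio, or an optimal solution, in general graphs. Optimal solutions were known for trees~\cite{BM03} and for bipartite graphs~\cite{CHS02}. The same authors later reached the ratio $\frac23$~\cite{MMPT11}. Cohen \emph{et al.}~\cite{CMMP16} obtained this ratio with polynomially many moves, and Inoue \emph{et al.}~\cite{IOT17} with $O(m)$ moves.

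Exact solutions follow from general constructions that collect the whole graph, such as those of Katz and Perry~\cite{KP93} and of Blin \emph{et al.}~\cite{BFP14}. The best bound on moves that we know of comes from the transformer of Devismes \emph{et al.}~\cite{DIJM23}. Applied to flooding, it gives $O(n^3)$ moves, or $O(n^2B)$ if a bound $B$ on the diameter is known. For leader election, the algorithm of Altisen \emph{et al.}~\cite{ACDDP17} uses small registers and takes $\Theta(n^3)$ steps.

We show that the move complexity of maximum matching under the distributed adversarial daemon is $\Theta(n\log n)$ for deterministic algorithms that do not know $n$. The upper bound holds for every computable graph problem, including weighted matching, leader election, and minimum spanning tree. When $m$ is much larger than $n\log n$, it is smaller than the bound of~\cite{MMPT09} for maximal matching. As in the general constructions above, every process ends up storing the whole graph. We do not improve the number of rounds, for which~\cite{DIJM23} is better. The table summarizes the results for general graphs under this daemon.

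\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Reference}&\textbf{Guarantee}&\textbf{Moves}&\textbf{Registers}\\\hline
\cite{MMPT09}&ratio $1/2$&$O(m)$&\textbf{small}\\
\cite{CMMP16}&ratio $2/3$&polynomial&\textbf{small}\\
\cite{IOT17}&ratio $2/3$&$O(m)$&\textbf{small}\\
\cite{DIJM23}&\textbf{exact, any problem}&$O(n^3)$&large\\
\textbf{This paper}&\textbf{exact, any problem}&$\mathbf{O(n\log n)}$\textbf{, optimal}&large\\\hline
\end{tabular}
\end{center}

Without faults, the classical way to reach such a bound is to merge small trees into large ones, using levels to compare their sizes~\cite{GHS83,KKM90}. After a fault this fails, since a few processes can claim to be part of a huge tree while the daemon keeps the process that could expose them asleep. A tree with $n/2$ processes may then be relabeled by $\Omega(n)$ such impostors in turn. It does not help to let the neighbors demand a recount, since impostors can demand recounts as well. We therefore let two trees prove their sizes to each other in alternation, so that neither side ever works much more than the other has really worked.

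Several of our tools are known. We use traversal by a token as in~\cite{KKM90}, probes of doubling length as in~\cite{HS80}, local checking as in~\cite{AKY97,APV91}, and waves with feedback that only enter cleaned processes as in~\cite{BDPV07}. The lower bound adapts the argument of Burns~\cite{Bur80} for election in asynchronous rings.

Section~\ref{sec:model} describes the model and Section~\ref{sec:alg} the algorithm. Section~\ref{sec:proof} proves correctness, the bound on moves, and the lower bound. Section~\ref{sec:concl} lists open questions.

\section{Model}\label{sec:model}

The system is a connected graph $G=(V,E)$ with $n\ge2$ processes. Each process has a unique integer identifier, which we also use as its name. A process $v$ knows its \emph{record} $r_v=(v,N(v))$, where $N(v)$ is the set of its neighbors, and nothing else about $G$. Records cannot be corrupted. A \emph{map} is any finite set of pairs consisting of an identifier and a finite set of identifiers. It \emph{lists} $u$ if one of its pairs begins with $u$.

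Each process has variables that it can write and that its neighbors can read. We put no bound on their size. A \emph{configuration} gives a value to every variable. An algorithm is a list of rules $\mathit{guard}\rightarrow\mathit{command}$, and a process is \emph{eligible} if one of its guards holds. In a \emph{step}, the daemon chooses a nonempty set of eligible processes, and each of them executes one rule, reading the values from before the step. Each such execution is a \emph{move}. The distributed adversarial daemon may choose any such set, while the sequential adversarial daemon chooses a single process. A \emph{computation} is a maximal sequence of steps from an arbitrary configuration.

A configuration is \emph{stable} if no process is eligible, and an algorithm is \emph{silent} if all its computations are finite. The output of a process is a function of its own record and variables. For matching, it is a neighbor or $\nul$. A configuration is \emph{legitimate} if the outputs are correct in it and in every configuration reachable from it. An algorithm is self-stabilizing if every computation reaches a legitimate configuration. Logarithms are to base $2$.

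\section{The Algorithm}\label{sec:alg}

The algorithm gives every process the map $\{r_v:v\in V\}$. It maintains a forest whose trees only merge. Each tree has a rank, whose first component claims to be the logarithm of its size. A token searches the tree and carries the records of its members. When the token is at $x$ and finds an unlisted neighbor $y$, then $x$ challenges $y$, and $y$ accepts unless its rank is larger.

In the duel that follows, the \emph{attacker} $x$ and the \emph{defender} $y$ take turns sending probes of length $2,4,8,\dots$ into their own trees. When the probes reach the size claimed by $y$, the tree of $y$ stops, counts itself, and moves its root to $y$. It asks $x$ for one more probe and is then attached to $x$. A tree that has outgrown its rank, or that finds an inconsistency, also stops and counts itself, and then takes a new rank.

\paragraph{Variables.}
A process $v$ has the following \emph{tree variables}:
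\begin{itemize}\setlength{\itemsep}{0pt}
\item a set $T_v\subseteq N(v)$, a parent $p_v\in T_v\cup\{\nul\}$, and an integer depth $d_v$; the elements of $T_v\setminus\{p_v\}$ are the \emph{children} of $v$;
\item a phase $\ph_v\in\{S,C,I,A\}$, read as \emph{stopped}, \emph{counted}, \emph{installed}, and \emph{active};
\item $\rk_v$, a pair of a level $\lev_v\in\mathbb N$ and an identifier, compared lexicographically;
\item a map $M_v$, pointers $\goal_v,\foe_v\in N(v)\cup\{\nul\}$, and a demand $\dem_v\in\mathbb N$.
\end{itemize}
It also has the following \emph{working variables}:
\begin{itemize}\setlength{\itemsep}{0pt}
\item booleans $\alarm_v$ and $\paused_v$, and a set $K_v\subseteq N(v)$;
\item $L_v$ and $\out_v$, each of which is a map or $\nul$;
\item $\nxt_v\in N(v)\cup\{\nul,\fin\}$, a target $\tgt_v\in N(v)\cup\{\nul\}$, and the slots described below.
\end{itemize}
The working variables of a process that is not active are read as false, empty, or $\nul$, and such a process has no slots. We order $\nul$ before and $\fin$ after all identifiers.

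\paragraph{Links.}
Suppose that $u\in T_v$, $v\in T_u$, and $p_v=u$. The edge $uv$ is a \emph{link} with upper end $u$ and lower end $v$ in each of these cases:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(L1)] $p_u\ne v$, $d_u<d_v$, and $\ph_u\ph_v\in\{AA,SA,SS,SC,CC,II,IA,AI\}$;
\item[(L2)] $p_u\ne v$ and $\ph_u\ph_v\in\{IC,AC\}$;
\item[(L3)] $p_u=v$, $d_u<d_v$, and $\ph_u\ph_v=CC$.
\end{itemize}
Case (L3) occurs while the root is being handed from $u$ to $v$.

\paragraph{Slots.}
Probes travel in two separate lanes, \emph{attack} and \emph{defense}. In each lane, an active process $v$ has a \emph{climbing slot} $[v,\uparrow]$ and \emph{tour slots} $[v,c]$ for $c\in K_v\cup\{\fin\}$, ordered by $c$. The \emph{successor} of a slot is defined as follows, provided that the slot named exists.
\begin{itemize}\setlength{\itemsep}{0pt}
\item The successor of $[v,\uparrow]$ is $[p_v,\uparrow]$, or the first tour slot of $v$ if $p_v=\nul$.
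\item The successor of $[v,c]$ with $c\ne\fin$ is the first tour slot of $c$.
\item The successor of $[v,\fin]$ is the tour slot of $p_v$ that comes after $[p_v,v]$.
\end{itemize}
Thus a probe climbs to the root and then tours the tree in depth-first order. We say that the \emph{route ends} at $[v,\fin]$ if $p_v=\nul$, or if $p_v$ is active and $v\notin K_{p_v}$.

A slot is free or occupied. An occupied slot $s$ stores $\from(s)$, which is $\nul$ or the name of a slot in the same lane, and a positive integer $\pos(s)$. It also has a \emph{state} $(w,\sigma)$, where the \emph{value} $w$ is a positive integer and $\sigma\in\{\go,\ok,\rel\}$. The three marks mean that length $w$ is requested, that it is confirmed, and that the probe is being released. An occupied climbing slot with $\from=\nul$ is the attack or defense \emph{tail} of its owner.

An occupied slot $s$ \emph{follows} a slot $t$ if $\from(s)=t$ and their owners are equal or joined by a link. It follows $t$ \emph{coherently} if in addition $t$ is occupied, $s$ is the successor of $t$, $\pos(s)=\pos(t)+1$, $\pos(s)$ is at most the value of $s$, and the states of $t$ and $s$, in this order, are one of
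\begin{equation}\label{eq:pairs}
\begin{array}{lll}
(w,\go)(w,\go),&(w,\go)(w,\ok),&(w,\ok)(w,\ok),\\
(2w,\go)(w,\ok),&(w,\rel)(w,\ok),&(w,\rel)(w,\rel).
\end{array}
\end{equation}

\paragraph{Predicates.}
A process $v$ is a \emph{searcher} if $L_v\ne\nul$ and $\nxt_v=\nul$. A searcher is \emph{idle} if $\tgt_v=\nul$ and all its children are active. We write $L^*_v$ for the union of $L_v$ and the maps $M_c$ of the active children $c$. A neighbor is \emph{new} for $v$ if it is not in $T_v$ and is not listed by $L^*_v$.

Suppose that $\tgt_x=y$ and $\foe_y=x$. Then we use the following terms.
\begin{itemize}\setlength{\itemsep}{0pt}
\item $x$ is \emph{committed} if $\rk_x>\rk_y$.
\item $x$ and $y$ are \emph{engaged} if $\rk_x\ge\rk_y$, $x$ has an attack tail of some value $w$, $y$ has a defense tail of value $w$ or $2w$, and neither tail is marked $\rel$.
\item $y$ \emph{waits at} $x$ if $y$ is counted, $p_y=x$, $y\notin T_x$, and $x$ has an attack tail in state $(\dem_y/2,\ok)$, $(\dem_y,\go)$, or $(\dem_y,\ok)$.
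\end{itemize}
An element $u\in T_v$ is \emph{dangling} if $uv$ is not a link and $v$ does not wait at $u$. Finally, an active process $v$ is \emph{faulty} if it violates one of the following conditions.
\begin{itemize}\setlength{\itemsep}{1pt}
\item[(F1)] Every element of $K_v$ is a child of $v$, and every active process in $T_v$ has the rank of $v$.
\item[(F2)] $\nxt_v$ is a child, $\nul$, or $\fin$, and it is $\nul$ if $L_v=\nul$. If $u=p_v\ne\nul$, then $L_v\ne\nul$ implies $\nxt_u\ge v$, and $\nxt_u>v$ implies $\nxt_v=\fin$.
\item[(F3)] $v$ has an attack tail exactly if $\tgt_v\ne\nul$, and a defense tail exactly if $\foe_v\ne\nul$. If $v$ has an attack tail, then $v$ is a searcher, and if this tail has value $1$, then $\tgt_v\notin T_v$.
\item[(F4)] Tails of $v$ have position $1$. Each slot $s$ of $v$ in a state $(w,\sigma)$ has $\pos(s)\le w$. If $s$ has no follower and $\sigma=\ok$, then $\pos(s)=w$. If $s$ has no follower and $\sigma=\go$, then $\pos(s)\ge w/2$, with $\pos(s)=w$ if the route ends at $s$.
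\item[(F5)] Each occupied slot of $v$ is a tail or follows some slot coherently. Each slot that follows a slot of $v$ does so coherently.
\item[(F6)] If $\out_v\ne\nul$, then $\out_v$ is the set of records of some connected graph and contains $r_v$, and every neighbor $u$ has $\rk_u=\rk_v$ and $\out_u\in\{\out_v,\nul\}$.
\end{itemize}
All these predicates can be evaluated from the variables of a process and its neighbors.

\paragraph{Rules.}
A process executes the first rule below whose guard holds. Any remaining choice is resolved in a fixed way. The rules of Parts 2, 3, and 4 have the additional guard that the executing process is active and its alarm is false. Hence a process that executes a rule listed after \emph{Alarm} is not faulty and has no dangling element.

\begin{rules}{Algorithm 1, Part 1: tree rules of process $v$}
\item[Drop:] some element of $T_v$ is dangling $\rightarrow$ remove all dangling elements; set $p_v:=\nul$ if $p_v$ was removed; $\alarm_v:=$ true.
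\item[Stop:] $v$ and its children are active, and either $p_v$ is stopped, or $p_v=\nul$ and $\alarm_v$ $\rightarrow$ $\ph_v:=S$.
\item[Count:] $v$ is stopped and its children are counted $\rightarrow$ $\ph_v:=C$; $M_v:=\{r_v\}\cup\bigcup_{c\text{ child}}M_c$; if $\goal_v=\nul$ and some child $c$ has $\goal_c\ne\nul$, then $\goal_v:=c$.
\item[Pass:] $v$ is counted, $p_v=\nul$, and $\goal_v\in T_v$ $\rightarrow$ $p_v:=\goal_v$; $\goal_v:=\nul$.
\item[Take:] $v$ is the lower end of an (L3) link $uv$ $\rightarrow$ $p_v:=\nul$; $d_v:=d_u-1$; $M_v:=M_u$.
\item[Submit:] $v$ is counted, $p_v=\nul$, $\goal_v=\foe_v=x\ne\nul$, $\tgt_x=v$, $v\notin T_x$, and $x$ has an attack tail in a state $(w,\ok)$ with $|M_v|<2w$ $\rightarrow$ add $x$ to $T_v$; $p_v:=x$; $\dem_v:=2w$; $\goal_v:=\nul$.
\item[Crown:] $v$ is counted and $p_v=\nul$ $\rightarrow$ $\rk_v:=(\lfloor\log\max\{1,|M_v|\}\rfloor,v)$; $d_v:=0$; $\ph_v:=I$; $\goal_v,\foe_v:=\nul$.
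\item[Install:] $v$ is the lower end of an (L2) link $uv$ $\rightarrow$ $\rk_v:=\rk_u$; $d_v:=d_u+1$; $\ph_v:=I$; $\goal_v,\foe_v:=\nul$.
\item[Activate:] $v$ is installed and its children are active $\rightarrow$ $\ph_v:=A$; $M_v:=\{r_v\}\cup\bigcup_{c\text{ child}}M_c$; $K_v:=$ the set of children; make all other working variables false, $\nul$, or free.
\end{rules}

\begin{rules}{Part 2: search rules of process $v$}
\item[Alarm:] one of the following holds $\rightarrow$ $\alarm_v:=$ true.\\
(A1) $v$ is faulty, or the alarm of a child is true.\\
(A2) $v$ is an idle searcher and $|L^*_v|\ge2^{\lev_v+1}$.\\
(A3) $\paused_v$ holds, and either $v$ is a searcher that is not committed, or $p_v=\nul$ and $\nxt_v=\fin$.
\item[Pause:] $\paused_v$ is false, and $\goal_v\ne\nul$ or some $u\in T_v$ has $\paused_u$ $\rightarrow$ $\paused_v:=$ true.
\item[Start:] $L_v=\nul$, and $p_v=\nul$ or $\nxt_{p_v}=v$ $\rightarrow$ $L_v:=M_v$ in the first case, and $L_v:=L_{p_v}$ (read as empty if $\nul$) in the second.
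\item[Advance:] $v$ is an idle searcher without a new neighbor, or $\nxt_v$ is a child $c$ with $\nxt_c=\fin$ $\rightarrow$ add the elements of $L^*_v$, respectively $L_c$, to $L_v$; $\nxt_v:=$ the smallest child larger than $\nxt_v$, or $\fin$ if there is none.
\item[Output:] $\out_v=\nul$, and either $p_v=\nul$ and $\nxt_v=\fin$, or $\out_{p_v}\ne\nul$ $\rightarrow$ $\out_v:=L_v$, respectively $\out_v:=\out_{p_v}$.
\end{rules}

\begin{rules}{Part 3: probe rules for a slot $s$ of process $v$}
\item[Extend:] $s$ is free and is the successor of a slot $t$, owned by $v$ or by a process in $T_v$, that has state $(w,\go)$ and $w/2\le\pos(t)<w$ $\rightarrow$ occupy $s$ with $\from(s)=t$, position $\pos(t)+1$, and state $(w,\go)$.
\item[Forward:] $s$ has state $(w,\ok)$ and $\from(s)$ has state $(2w,\go)$ or $(w,\rel)$ $\rightarrow$ copy that state to $s$.
\item[Ack:] $s$ has state $(w,\go)$, and $\pos(s)=w$ or $s$ has a follower in state $(w,\ok)$ $\rightarrow$ give $s$ the state $(w,\ok)$.
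\item[Free:] $s$ is marked $\rel$ and has no follower $\rightarrow$ free $s$; set $\tgt_v:=\nul$ if $s$ was the attack tail, and $\foe_v:=\nul$ if it was the defense tail.
\end{rules}

\begin{rules}{Part 4: duel rules. ``Tail'' means the attack tail of $x$ or the defense tail of $y$.}
\item[Challenge (by $x$):] $x$ is an idle searcher, $y$ is its smallest new neighbor, $\foe_y\ne x$, and the attack slot $[x,\uparrow]$ is free $\rightarrow$ $\tgt_x:=y$; create a tail with position $1$ and state $(1,\ok)$.
\item[Accept (by $y$):] the defense slot $[y,\uparrow]$ is free, and some $x$ has $\tgt_x=y$, $y\notin T_x$, $\rk_x\ge\rk_y$, and a tail in state $(1,\ok)$ $\rightarrow$ $\foe_y:=x$; create a tail with position $1$ and state $(1,\ok)$.
\item[Double (by $y$):] $x$ and $y$ are engaged, both tails have state $(w,\ok)$, and $w<2^{\lev_y}$ $\rightarrow$ give the tail of $y$ the state $(2w,\go)$.
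\item[Double (by $x$):] the tail of $x$ has state $(w,\ok)$, and either $x$ and $y$ are engaged and the tail of $y$ has state $(2w,\ok)$, or $y$ waits at $x$ with $\dem_y=2w$ $\rightarrow$ give the tail of $x$ the state $(2w,\go)$.
\item[Yield (by $y$):] $x$ and $y$ are engaged, both tails have state $(w,\ok)$, $w\ge2^{\lev_y}$, $\goal_y=\nul$, and $\alarm_x$ is false $\rightarrow$ $\goal_y:=x$.
\item[Adopt (by $x$):] $y$ waits at $x$ and the tail of $x$ has state $(\dem_y,\ok)$ $\rightarrow$ add $y$ to $T_x$.
\item[Quit (by $y$):] the tail of $y$ has state $(w,\ok)$, and $\foe_y$ and $y$ are not engaged $\rightarrow$ give this tail the state $(w,\rel)$.
\item[Quit (by $x$):] the tail of $x$ has state $(w,\ok)$ with $w>1$, and $y=\tgt_x$ has $\foe_y\ne x$ $\rightarrow$ give this tail the state $(w,\rel)$.
\end{rules}

Three features of the rules matter for the bound. First, a probe is released only from its tail. A corrupted probe without a tail may run far, but it then blocks its slots until the tree is reset, so that other corrupted probes cannot repeat its work. Second, a defeated tree stops only when its own searcher is not committed. Otherwise a chain of trees could interrupt one another, and many trees would stop for a single merge. Third, membership is decided by the list $L_v$ and not by ranks, so a process cannot hide from the search by carrying the right rank.

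\section{Proof of Correctness}\label{sec:proof}

We first show that every stable configuration is correct. We then bound the number of moves, and finally prove that this bound cannot be improved. The first two parts both rely on the following description of the links.

\begin{lemma}\label{lem:links}
In every configuration the links form a forest. Each of its trees has one process, the \emph{root}, that is not the lower end of a link. The descendants of a counted process are counted, and the ancestors of a stopped process are stopped. A link remains a link forever. An edge $xy$ becomes a link exactly when one end $x$ adopts the other end $y$, which until then is the root of a tree of counted processes.
\end{lemma}
\begin{proof}
The claims about phases can be read from (L1)--(L3). A process is the lower end of at most one link, so a cycle of links would be consistently oriented. If it contained a counted process, all its processes would be counted. So it contains no (L2) link, and the depth increases all the way around it, which is impossible.

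Consider a link with upper end $u$ and lower end $v$. \emph{Drop} does not affect it. Apart from \emph{Drop}, the guards allow only one of the two ends to change its phase, parent, or depth:
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
\textbf{Before}&\textbf{Move}&\textbf{After}\\\hline
$AA$&\emph{Stop} by $u$&$SA$\\
$SA$&\emph{Stop} by $v$&$SS$\\
$SS$&\emph{Count} by $v$&$SC$\\
$SC$&\emph{Count} by $u$&$CC$, (L1)\\
$CC$, (L1)&\emph{Crown} or \emph{Install} by $u$&$IC$\\
$CC$, (L1)&\emph{Pass} by $u$ to $v$&$CC$, (L3)\\
$CC$, (L1)&another \emph{Pass}, \emph{Take}, or \emph{Submit} by $u$&$CC$, (L1)\\
$CC$, (L3)&\emph{Take} by $v$&$CC$, (L1), ends exchanged\\
$IC$, $AC$&\emph{Install} by $v$&$II$, $AI$\\
$II$, $AI$&\emph{Activate} by $v$&$IA$, $AA$\\
$IA$&\emph{Activate} by $u$&$AA$\\\hline
\end{tabular}
\end{center}
The depth conditions hold afterwards, since \emph{Take} only lowers a depth and \emph{Install} sets $d_v=d_u+1$.

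Now let $uv$ be an edge that is not a link. If $u\in T_v$ and $v\in T_u$, then both elements are dangling, and the first move of either end removes one of them. So a link can only arise when an element is added by \emph{Submit} or \emph{Adopt}. After \emph{Submit} by $y$ we still have $y\notin T_x$. \emph{Adopt} creates an (L2) link, and a waiting process is a counted root.
\end{proof}

We call the trees of this forest \emph{fragments}.

\subsection{Correct Stabilization}

We show in turn that a stable configuration contains no unfinished wave, no duel, and no unfinished search.

\begin{lemma}\label{lem:phases}
In a stable configuration, either all processes of a fragment are counted and its root is waiting, or they are all active, not faulty, and without an alarm.
\end{lemma}
\begin{proof}
There is no dangling element and no (L2) or (L3) link, as these enable \emph{Drop}, \emph{Install}, and \emph{Take}. A deepest installed process would have only active children and could execute \emph{Activate}. So no process is installed, and all children of an active process are active. A deepest stopped process would either have an active child, which could execute \emph{Stop}, or could itself execute \emph{Count}. Hence each fragment is entirely counted or entirely active.

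In the first case the root has $p\ne\nul$, since otherwise the guard of \emph{Crown} holds, and so it is waiting. In the second case an alarm would enable \emph{Alarm} at an ancestor or \emph{Stop} at the root. So there is no alarm, and by (A1) no process is faulty.
\end{proof}

We say that an active fragment has \emph{finished} if its root has $\nxt=\fin$.

\begin{lemma}\label{lem:quiet}
In a stable configuration, an active fragment that has not finished has a searcher, and no fragment has two. In each lane of an active fragment, either all slots are free or some tail is marked $\ok$.
\end{lemma}
\begin{proof}
The root has $L\ne\nul$, since \emph{Start} is disabled. If $\nxt_v$ is a child $c$, then $L_c\ne\nul$ and $\nxt_c\ne\fin$, since \emph{Start} and \emph{Advance} are disabled. So unless the fragment has finished, the $\nxt$ pointers lead from the root to a searcher. Conversely, applying (F2) along the path from any searcher to the root shows that these pointers lead to it. Hence it is unique.

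By (F5), the occupied slots of a lane form disjoint coherent chains that start at tails. No slot is marked $\rel$, since the last such slot of a chain would enable \emph{Forward} or \emph{Free}. Suppose that there are chains and that all their tails are marked $\go$. A slot marked $\go$ with a follower marked $\ok$ enables \emph{Ack} or \emph{Forward}, so all occupied slots are marked $\go$. The successor relation is acyclic, so some occupied slot $t$, in state $(w,\go)$, has no occupied successor. Since \emph{Ack} is disabled, $\pos(t)<w$. By (F4), $t$ has a successor and $\pos(t)\ge w/2$. Thus \emph{Extend} is enabled, a contradiction.
\end{proof}

By (F3), only a searcher has an attack tail. So in a stable configuration every attack tail is marked $\ok$.

\begin{lemma}\label{lem:noduel}
In a stable configuration all processes are active and all defense slots are free.
\end{lemma}
\begin{proof}
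If $y$ waited at $x$, then $x$ could execute \emph{Double} or \emph{Adopt}. So all processes are active by Lemma~\ref{lem:phases}, and each fragment has a single rank by (F1).

Suppose that some fragment has an occupied defense slot, and let $F$ be such a fragment of smallest rank. Some $y\in F$ has a defense tail marked $\ok$. Since \emph{Quit} is disabled, $x=\foe_y$ and $y$ are engaged. Since both \emph{Double} rules and \emph{Yield} are disabled, $\goal_y\ne\nul$. As \emph{Pause} is disabled, $\paused$ is true throughout $F$. By (A3) and Lemma~\ref{lem:quiet}, $F$ then has a committed searcher. The target of this searcher has a smaller rank than $F$, and has a defense tail by (F3). This contradicts the choice of $F$.
\end{proof}

We can now show that stable configurations are correct.

\begin{theorem}\label{the:stable}
In any stable configuration, $\out_v=\{r_u:u\in V\}$ for every $v\in V$.
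\end{theorem}
\begin{proof}
In a finished fragment every process has $\out\ne\nul$, since \emph{Output} is disabled. By (F6), all neighbors of such a fragment have its rank.

Suppose that some fragment has not finished. Take one of largest rank, and let $x$ be its searcher. By the previous paragraph, no neighbor of $x$ has a larger rank than $x$. By Lemma~\ref{lem:noduel} and (F3), all $\foe$ pointers are $\nul$. If $\tgt_x=\nul$, then $x$ is idle and the attack slots of its fragment are free, so $x$ can execute \emph{Challenge} or \emph{Advance}. Otherwise let $y=\tgt_x$, and let $(w,\ok)$ be the state of the attack tail. If $w>1$, then $x$ can execute \emph{Quit}. If $w=1$, then $y\notin T_x$ by (F3), and $y$ can execute \emph{Accept}.

Hence all fragments have finished. By (F6) and the connectivity of $G$, all processes hold the same map. It describes a connected graph and contains the true record of every process, so it describes $G$.
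\end{proof}

\subsection{Convergence for the Distributed Adversarial Daemon}

We fix a finite prefix of a computation and bound the number of its moves.

Each initial fragment starts a \emph{lineage}. When a fragment adopts another one, the lineage of the adopter continues and the other one ends. The \emph{Crown} moves of a lineage cut it into \emph{periods}. The last period ends when the fragment is adopted or the prefix ends. The \emph{size} of a period or lineage is the number of processes in the fragment at its end. We write $P$ for the sum of the sizes of all periods and $\Lambda$ for the sum of the sizes of all lineages. We will show that there are $O(P)$ moves, that $\Lambda=O(n\log n)$, and that $P=O(\Lambda)$.

\begin{lemma}\label{lem:period}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] A process that executes Count stays counted until the period ends. If the period ends with a Crown or an adoption, the record of this process is then in the map of the root.
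\item[(b)] Suppose that a period ends with a Crown or an adoption. If $v$ executes Stop in this period, then $v$ and all its descendants execute Count in it, and the Count of $v$ computes exactly the set of their records.
\end{itemize}
\end{lemma}
\begin{proof}
(a) When a process executes \emph{Count}, all its ancestors are stopped. None of them can be installed before the root is crowned or adopted. Before that, each of them executes \emph{Count} and includes the maps of its children. \emph{Take} hands the map to the new root.

(b) When $v$ stops, its children are active, and it adopts no further child. So each child executes \emph{Stop} and \emph{Count} before $v$ executes \emph{Count}. The claim follows by induction.
\end{proof}

By (a), a process is active during at most one interval of each period. Call a slot of $v$ \emph{regular} if it is $[v,\uparrow]$, $[v,\fin]$, or $[v,c]$ for a child $c$ linked to $v$. A fragment or period of size $f$ has at most $3f$ regular slots in each lane. By (F1), a process that executes a probe or duel rule has only regular slots.

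The next two lemmas show that the initial configuration cannot forge the answer to a new request.

\begin{lemma}\label{lem:coherent}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] If $s$ follows $t$ coherently, or is occupied from $t$ by Extend, then $s$ follows $t$ coherently until $s$ is freed or one of their owners stops.
\item[(b)] If initially an occupied slot $s$ is not a tail and follows no slot coherently, then its owner executes no probe or duel rule before it stops.
\end{itemize}
\end{lemma}
\begin{proof}
(a) When $s$ is occupied by \emph{Extend}, no rule can change $t$ in the same step, and the resulting pair is coherent. In the six cases of~\eqref{eq:pairs}, the only slot that can change is, in order, $s$, $t$, $t$, $s$, $s$, $s$. The first five changes give a pair of~\eqref{eq:pairs}, and the last one frees $s$.

(b) The owner $v$ of $s$ violates (F5) as long as $s$ does not follow $t=\from(s)$ coherently. If the owner of $t$ is neither $v$ nor linked to $v$, this lasts until $v$ stops. Otherwise the owner of $t$ also violates (F5) whenever $t$ exists, so no probe or duel rule changes either slot. \emph{Activate} only creates free slots. \emph{Drop} can give a slot a new successor only within the same process, and it sets the alarm of that process.
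\end{proof}

\begin{lemma}\label{lem:fresh}
Suppose that a tail receives the value $W$ by Double and later reaches the state $(W,\ok)$. Then at some time in between, it is the first of a coherent chain of $W$ distinct regular slots. In particular, its fragment has at least $W/3$ processes.
\end{lemma}
\begin{proof}
We construct slots $s_1,\dots,s_W$, starting with the tail, such that $s_i$ has position $i$, enters the state $(W,\go)$ by a move, and later executes \emph{Ack}. Let $i<W$. Just before $s_i$ enters this state, it is free or in state $(W/2,\ok)$, and its owner satisfies (F5). So it has no follower of value $W$, and it cannot get one in the same step. When it executes \emph{Ack}, it has a coherent follower $s_{i+1}$ in state $(W,\ok)$. Hence, in between, $s_{i+1}$ entered the state $(W,\go)$ by \emph{Extend} or \emph{Forward} and executed \emph{Ack}.

When $s_W$ has entered the state $(W,\go)$, all these slots are occupied with different positions, so they are distinct. They are regular since their owners execute probe rules.
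\end{proof}

In the following, an \emph{Accept} in the same step as a \emph{Stop} of the attacker counts as an engagement that ends at once.

\begin{lemma}\label{lem:engage}
An engagement is present initially or begins with Accept, and it ends only when one of the two processes stops. A defense tail takes part in at most one engagement. An attack tail of value larger than $1$ enters no new engagement. An attack tail executes at most one Double outside an engagement, and no Double after that one.
\end{lemma}
\begin{proof}
While $x$ and $y$ are engaged, their ranks are fixed, both \emph{Quit} rules are disabled, and at most one of them can execute \emph{Double}, which keeps them engaged. \emph{Challenge} cannot start an engagement since it requires $\foe_y\ne x$. The values of the tails change only within an engagement or while $y$ is counted. So only \emph{Accept} starts one. It creates a new defense tail and requires an attack tail of value $1$.

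After a \emph{Double} outside an engagement, $y$ keeps waiting with the same demand until $x$ stops or adopts it. To wait at this tail again, $y$ would need a new \emph{Accept}.
\end{proof}

We can now charge all moves to periods. The main point is that whenever a long probe is released, the opposing probe is about as long and is never released.

\begin{lemma}\label{lem:moves}
The number of moves is $O(P)$.
\end{lemma}
\begin{proof}
Note that $P\ge n$. By Lemma~\ref{lem:period}(a), a process changes phase $O(1)$ times per period. Between two changes of phase it executes each of \emph{Pass}, \emph{Submit}, \emph{Alarm}, \emph{Pause}, \emph{Start}, \emph{Output}, and \emph{Yield} at most once. It executes \emph{Advance} at most once per child and once more. Each \emph{Take} answers a \emph{Pass} or an initial (L3) link. A process executes \emph{Drop} only as its first move, or to withdraw from an initial wait or from a \emph{Submit}. There are fewer than $n$ adoptions. All remaining moves change a slot.

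An \emph{occupation} is a maximal interval of time during which a slot exists and is occupied. We group occupations into \emph{probes}. An occupation that begins with \emph{Extend}, or that initially follows another one coherently, belongs to the same probe as the occupation it follows. The \emph{length} of a probe is the number of its occupations of regular slots. By Lemma~\ref{lem:coherent}, \emph{Forward} only copies states within a probe, and the first occupation of a probe never changes unless it is a tail.

\smallskip
\emph{A probe of length $\ell$ accounts for $O(\ell)$ moves.} Let $W_0$ be the starting value of its first occupation, let $k$ be its number of \emph{Double} moves, and put $W_i=2^iW_0$. By~\eqref{eq:pairs}, all its values lie in $\{W_0/2,W_0,\dots,W_k\}$. An occupation makes $O(1)$ moves for each value that it holds. For $i\ge2$, only positions up to $W_i$ can hold the value $W_i$. If $k\ge2$, then $\ell\ge W_{k-1}$ by Lemma~\ref{lem:fresh}, so $\sum_{i=2}^kW_i\le4\ell$. This proves the claim.

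\smallskip
\emph{The total length of all probes is $O(P)$.} Call a probe \emph{kept} if none of its occupations ends with \emph{Free}. In each period, a slot has at most one occupation that does not end with \emph{Free}. So the kept probes have total length at most $6P$. The occupations of regular slots that are present initially number at most $6n$.

It remains to consider a probe that is not kept and has an occupation that is not initial. It has no mark $\rel$ initially, since it would then have no mark $\go$ and could never grow. So it has a tail that executes \emph{Quit}, and its length is at most $W_k$. There are three cases.

\emph{Case (i):} the tail is present initially and $k\le2$. Let $h$ be the number of initial occupations of the probe. At its first \emph{Extend}, they are all marked $\go$ with a value $w$ such that $W_0\le w\le2h$. They all execute \emph{Ack} before the \emph{Quit}, so they are regular. The length is at most $4W_0\le8h$. These probes have total length $O(n)$.

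\emph{Case (ii):} the tail is created by a move and $k\le2$. The length is at most $4$. The tail takes part in an engagement. For a defense tail this is clear. An attack tail has executed \emph{Double} before it quits, which requires an \emph{Accept} after its \emph{Challenge}.

\emph{Case (iii):} $k\ge3$. By Lemma~\ref{lem:engage}, all \emph{Double} moves of the tail belong to one engagement, except possibly the last one of an attack tail. Consider the last two in this engagement. Their guards show that between them the opposing tail executed \emph{Double} and \emph{Ack} with a value of at least $W_k/2$. By Lemma~\ref{lem:fresh}, the opposing probe has length at least $W_k/2$.

In Cases (ii) and (iii), the engagement is over when the tail quits. By Lemma~\ref{lem:engage}, it ended because the opposing process stopped. So the opposing tail is never marked $\rel$, and its probe is kept. This kept probe is at least a quarter as long as ours. It is charged only once, since it had only one opponent when its process stopped. So these probes have total length at most $24P$.
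\end{proof}

Next we show that, apart from the initial configuration, a fragment is only adopted by one of comparable or larger size.

\begin{lemma}\label{lem:lineage}
$\Lambda\le2n+3n\log n$.
\end{lemma}
\begin{proof}
The lineages that are never adopted have total size $n$. Suppose that $x\in F'$ adopts the root $y$ of $F$, where simultaneous adoptions are taken in any order. Let $Z$ be the set of processes of $F$ that did not execute \emph{Count} in its last period. By Lemma~\ref{lem:period}(b), $Z$ is empty if this period began with a \emph{Crown}, and $Z$ contains no process adopted during the period. So $Z$ lies in the initial fragment of the lineage, and the sets $Z$ have total size at most $n$.

If $Z\ne F$, then the root was not counted throughout the period, so $y$ began to wait by executing \emph{Submit}. By Lemma~\ref{lem:period}(a), $|F\setminus Z|\le|M_y|<\dem_y$. Between the \emph{Submit} and the adoption, the attack tail of $x$ went from $(\dem_y/2,\ok)$ to $(\dem_y,\ok)$. It was the same tail, since $x$ cannot challenge $y$ while $\foe_y=x$. Lemma~\ref{lem:fresh} gives $\dem_y\le3|F'|$. In all cases, therefore,
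\[|F|\le|Z|+3\min\{|F|,|F'|\}.\]
A process lies in the smaller of two merging fragments at most $\log n$ times. Summing over all adoptions gives the result.
\end{proof}

We call a period \emph{clean} if it is not one of the first two of its lineage. The period before a clean period began with a \emph{Crown}, so its root executed \emph{Stop} in it. By Lemma~\ref{lem:period}(b), a clean period therefore begins with a \emph{Crown} that chooses a true rank $(j,r)$. This means that the fragment $F_0$ at that time contains $r$ and satisfies $2^j\le|F_0|<2^{j+1}$.

\begin{lemma}\label{lem:clean}
The following holds for the processes of a fragment during a clean period of rank $(j,r)$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] Every Challenge is addressed to a process outside the fragment.
\item[(b)] The first Alarm, if there is one, is due to (A2) or (A3). It is due to (A2) only if the fragment has at least $2^{j+1}$ processes.
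\item[(c)] No process stops before the first Alarm, and after it there is no searcher without an alarm.
\end{itemize}
\end{lemma}
\begin{proof}
Every active process of the fragment has executed \emph{Activate} in this period. So it has rank $(j,r)$, has no dangling element, satisfies (F1), and started with cleared working variables. In particular, nobody stops before the first \emph{Alarm}. We show by induction on the steps that nobody is faulty before that move either.

The root is the last process of $F_0$ to become active, and the search starts only then. At that time its map is the set of records of $F_0$, and the sets $K_v$ describe the tree on $F_0$. From then on, \emph{Start} and \emph{Advance} move a single token in depth-first order. Children are added only at the searcher, which cannot advance while it has a target. This gives (F2). It also gives (F3), since tails are created and freed together with their pointers, and an adoption follows a \emph{Submit} and so takes place at a value of at least $2$.

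When an adopted process $y$ becomes active, all its descendants have executed \emph{Activate}. So $M_y$ is exactly the set of records of the adopted fragment, whatever its variables contained before. The adopter is not idle until then. Hence $L^*_v$ is the set of records of the current fragment whenever $v$ is an idle searcher. This gives (a) and the claim about (A2).

Condition (F5) follows from Lemma~\ref{lem:coherent}(a). The rules preserve (F4) directly, except for the clause about the end of the route. The route from any climbing slot ends only after the $2|F_0|-1$ tour slots of $F_0$, at a position of at least $2|F_0|\ge2^{j+1}$. So it suffices to show that no value exceeds $2^{j+1}$. A defense tail has value at most $2^j$. An attack tail is created by \emph{Challenge}, so its opponent $y$ starts from value $1$ with $\lev_y\le j$, and never exceeds the value $2^j$. By Lemma~\ref{lem:engage}, the attack tail doubles at most once beyond this.

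Finally, \emph{Output} is executed only after the root has reached $\nxt=\fin$. By then every process of the fragment has been an idle searcher without a new neighbor. So the fragment is all of $V$, the list of the root describes $G$, and (F6) holds.

This proves (b). The first \emph{Alarm} is thus executed by the process that holds the token, which can never pass it on. This proves (c).
\end{proof}

It remains to show that clean periods rarely end without progress.

\begin{lemma}\label{lem:periods}
$P\le19\Lambda$.
\end{lemma}
\begin{proof}
Consider a lineage of size $f$. Its first two periods and its last period have total size at most $3f$. Each of its other periods is clean and ends with a \emph{Crown}. Call such a period \emph{wasted} if this \emph{Crown} does not raise the level. The periods that raise the level end at distinct levels, so their total size is at most $4f$. We show that the wasted periods of all lineages have total size at most $12\Lambda$.

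Take a wasted period of level $j$, and let $F$ be the fragment at its end, so that $|F|<2^{j+1}$. By Lemma~\ref{lem:clean}, the first \emph{Alarm} was due to (A3), so some process executed \emph{Yield}. Once all of $F$ is counted, the $\goal$ pointers lead from the root to such a process $y$, and \emph{Pass} and \emph{Take} make $y$ the root. Say that $y$ yielded to $x$ at the value $W\ge2^j$. By Lemma~\ref{lem:period}(b), $|M_y|=|F|<2W$.

We claim that $x$ stops at or after the \emph{Yield} and before the period ends. Suppose not. Then $x$ stays active, so $x\notin F$. By Lemma~\ref{lem:engage}, we still have $\foe_y=x$ and $\tgt_x=y$ when $y$ is the counted root, and the attack tail of $x$ is still in state $(W,\ok)$. Also $y\notin T_x$, as this held at the \emph{Accept}. So $y$ executes \emph{Submit} and waits until it is adopted. Then the period does not end with a \emph{Crown}, a contradiction.

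Next we claim that the period of $x$ at the time of the \emph{Yield} is not clean. Suppose that it is. Since $x$ is then a searcher without an alarm, no \emph{Alarm} has occurred in that period, by Lemma~\ref{lem:clean}(c). By Lemma~\ref{lem:clean}(a), and since $x$ has not adopted $y$, the two processes are in different fragments. Each of the two ranks names a member of its own fragment, so they differ, and $\rk_x>\rk_y$. Thus $x$ is committed and not idle until $y$ is next installed. By Lemma~\ref{lem:clean}(b) and (c), it does not stop before then. This contradicts the first claim.

The attack tail of $x$ had value $1$ at the \emph{Accept} and state $(W,\ok)$ at the \emph{Yield}. So its probe has length at least $W>|F|/2$, by Lemma~\ref{lem:fresh} if $W>1$ and trivially otherwise. This probe is kept, since $x$ cannot quit before it stops. It is charged for only one wasted period, namely the one that $\tgt_x$ is in when $x$ stops. The periods that are not clean have total size at most $2\Lambda$, so their kept attack probes have total length at most $6\Lambda$. The bound follows.
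\end{proof}

Lemmas~\ref{lem:moves}, \ref{lem:lineage}, and~\ref{lem:periods} bound every finite prefix of a computation. Together with Theorem~\ref{the:stable} they give our main result.

\begin{theorem}\label{the:main}
From any configuration and under the distributed adversarial daemon, Algorithm~1 reaches a stable configuration after $O(n\log n)$ moves. In this configuration every process holds the map of $G$.
\end{theorem}

Each process can apply the same deterministic sequential algorithm to $\out_v$, for instance that of Edmonds~\cite{Edm65}, and output its own part of the result. Fixed inputs such as edge weights can be included in the records without changing the proofs.

\begin{corollary}
Maximum matching, and every other computable problem on connected graphs with unique identifiers, has a deterministic silent self-stabilizing algorithm that uses $O(n\log n)$ moves under the distributed adversarial daemon.
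\end{corollary}

The sequential, synchronous, and fair daemons are special cases. Every round contains a move, so the number of rounds is also $O(n\log n)$.

\subsection{Lower Bound for the Sequential Adversarial Daemon}

Fix $0\le\varepsilon<1$. Fix also a deterministic algorithm that, on every cycle and under the sequential adversarial daemon, stabilizes to a matching of at least $1-\varepsilon$ times the maximum size. The algorithm need not be silent. Let $R=\min\{n,1/\varepsilon\}$, with $R=n$ if $\varepsilon=0$, and assume that $R\ge160$. On an even cycle of length at most $R$, the algorithm must find a perfect matching.

A \emph{segment} is a path of $\ell\ge8$ processes with given identifiers and states. Its \emph{middle} is its $\lceil\ell/2\rceil$-th process, and its \emph{core} consists of all processes except the two outermost ones at each end. A \emph{run} of the segment is a sequence of moves by core processes. A run is possible in every cycle that contains the segment, and it does not depend on the states of the two end processes. A segment is \emph{quiet} if no core process is eligible.

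Given two segments, we can join them with zero or one extra process so that they \emph{clash}. By this we mean that no matching agrees with the outputs of the two middles and also covers all processes from one middle to the other. If a middle outputs $\nul$, this holds in any case. Otherwise we choose the junction so that an odd number of processes between the middles remain to be matched.

A segment with at most $R/16$ processes has no infinite run. Otherwise its middle would have some output infinitely often. We could then place the segment in an even cycle of length at most $R$, so that this output clashes with a second segment that never moves. The resulting computation would never become legitimate.

\begin{lemma}\label{lem:segment}
Let $10\cdot2^k\le R/16$. From any set of $10\cdot2^k-2$ identifiers one can form a segment with at least $2^{k+3}$ processes that has a run of at least $k2^{k-1}$ moves, after which it is quiet.
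\end{lemma}
\begin{proof}
For $k=0$, take any segment of eight processes and a maximal run. To go from $k$ to $k+1$, take two such segments on disjoint sets of identifiers, which leaves two identifiers unused. Consider their states after their runs. Join them at one pair of ends so that they clash. Join the other pair of ends, again with zero or one extra process, so that the cycle is even.

The algorithm must reach a perfect matching of this cycle, so one of the middles eventually moves. Consider a computation up to the first such move. Both segments were quiet, so the first move of a core process comes after a move of one of its neighbors. Hence, on one side of the middle that moves, all core processes of its segment have already moved. There are at least $2^{k+2}-3\ge2^k$ of them.

The two middles cut the cycle into two arcs, and until a middle moves the arcs do not influence each other. Keep the junction in the arc that contains these $2^k$ moves, and open the other junction. In the resulting segment, perform the two given runs, then the moves of this arc, and then further moves until it is quiet. This run has at least $2\cdot k2^{k-1}+2^k=(k+1)2^k$ moves.
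\end{proof}

\begin{theorem}\label{the:lower}
On some cycle with identifiers $1,\dots,n$, the algorithm makes at least $\frac n{40}\lfloor\log(R/160)\rfloor$ moves before it reaches a legitimate configuration. In particular, every deterministic self-stabilizing maximum matching algorithm needs $\Omega(n\log n)$ moves.
\end{theorem}
\begin{proof}
Let $k=\lfloor\log(R/160)\rfloor$ and $t=\lfloor n/(10\cdot2^k)\rfloor$, so that $t\ge15n/R$. Take $t$ segments from Lemma~\ref{lem:segment} on disjoint sets of identifiers. Join them in a row so that, after their runs, each clashes with the next. Close the cycle with the remaining identifiers, and perform all the runs.

If the outputs now form a matching, it leaves a process unmatched in each of the $t-1$ stretches between consecutive middles. A process lies in at most two stretches, so at least $(t-1)/2\ge7n/R$ processes are unmatched. On the other hand, a correct output covers at least $(1-1/R)(n-1)\ge n-2n/R$ processes. So the outputs are not correct, and no configuration so far was legitimate. The number of moves is at least $tk2^{k-1}\ge nk/40$.
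\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that a maximum matching of a general graph can be computed by a deterministic self-stabilizing algorithm in $O(n\log n)$ moves under the distributed adversarial daemon, and that this is optimal when $n$ is unknown. This determines the cost in moves of the optimal solution asked for in~\cite{MMPT09}. The same number of moves suffices for every computable graph problem.

The algorithm is not efficient in space. Every process stores the graph, which takes $O(m\log n)$ bits when identifiers have $O(\log n)$ bits. We do not know how many moves maximum matching requires with registers of $O(\log n)$ bits. It is also open whether $O(n\log n)$ moves can be combined with a number of rounds close to the diameter, and whether the bound $\Omega(n\log(1/\varepsilon))$ for approximate matching is tight in general graphs.

\end{document}
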